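\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathbf M}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }

\begin{document}
\title{The singular limit of Ericksen's energy in every dimension:\\ convergence and the excess energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $\R^2$--valued minimizers of $E_\ve(u)=\int_\Omega|\nabla u|^2+(\ve^{-2}-1)|\nabla|u||^2$ with $S^1$--valued boundary data $g$. Golovaty and Shafrir described their limit as $\ve\to0$ for smooth $g$ on a simply connected planar domain. We extend their convergence theorem and their formula for the excess energy to every smooth bounded domain in $\R^n$ and every $g\in H^{1/2}$. The energy concentrates on a mass minimizing current of codimension two, of mass $m$, and $\min E_\ve-2\pi m/\ve$ increases to the minimum of a renormalized energy. This minimum is always finite in the plane. It is also finite on uniformly convex domains for data with standard vortices, even if the current is singular. For smooth data with $m>0$ and $n\ge3$, the excess has exact order $\ln(1/\ve)$. For smooth planar data we obtain the minimal energy to all orders in $\ve$.
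\end{abstract}

\section{Introduction}
Fix a smooth, bounded and connected open set $\Omega\subset\R^n$, $n\ge2$, and a map $g\in H^{1/2}(\p\Omega;S^1)$. For $\ve\in(0,1]$ let $u_\ve$ be any minimizer of
\[
E_\ve(u)=\int_\Omega e_\ve(u),\qquad e_\ve(u)=|\nabla u|^2+\Big(\frac1{\ve^2}-1\Big)|\nabla|u||^2,
\]
in the class $H^1_g$ of maps $u\in H^1(\Omega;\C)$ with trace $g$. We write $\rho_\ve=|u_\ve|$; by truncation, $\rho_\ve\le1$. The functional is a simplified form of Ericksen's energy for nematics \cite{Er}. It is also the Dirichlet energy for maps into a cone of angle $2\pi\ve$, see \cite{Lin89,Lin91,HL}.

Golovaty and Shafrir \cite{GS} treated the case where $n=2$, $\Omega$ is simply connected, and $g$ is smooth of degree $D\ge1$. They proved that a subsequence of $u_\ve$ converges to a canonical harmonic map in the sense of \cite{BBH}, with interior singularities of positive degrees, and that
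\begin{equation}\label{GS}
E_\ve(u_\ve)=\frac{2\pi D}\ve+d^2_{H^{1/2}}(g,\mathcal H_D)+o(1).
\end{equation}
Here $\mathcal H_D$ is the set of Blaschke products of degree $D$, and the distance is measured on phases. Their proof uses the Riemann mapping, a covering by finitely many bad discs, and the Hopf differential. We know of no later extension of these results.

For the Ginzburg--Landau energy in higher dimensions, concentration on mass minimizing currents was proved by Lin and Rivi\`ere \cite{LR}; see also \cite{ABO2}, \cite{BBM} for $H^{1/2}$ data in $\R^3$, and \cite{CFW} for other targets. The next term in the energy is known there in special situations, such as nearly parallel filaments \cite{CJ}. Badran \cite{Ba} computed a renormalized energy for circle valued maps with a prescribed $C^{1,1}$ singular set. For $E_\ve$ we shall identify this term with no regularity assumption on the singular set.

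We need some notation. Put $ju=u^1du^2-u^2du^1$ and $Ju=du^1\wedge du^2$, and identify a $k$-form $\alpha$ with the $(n-k)$-current $\omega\mapsto\int\alpha\wedge\omega$. Let $W^{1,1}_g$ be the set of maps in $W^{1,1}(\Omega;S^1)$ with trace $g$. The \emph{vortex current} of $v\in W^{1,1}_g$ is defined in $\R^n$ by
\begin{equation}\label{Tv}
2\pi T_v=2\cdot1_\Omega JU+d\big(1_\Omega(jv-jU)\big),
\end{equation}
where $U\in H^1_g$ is bounded. The choice of $U$ is immaterial, as one sees by extending two choices by the same map outside $\Omega$. Inside $\Omega$ we have $2\pi T_v=djv$, but $T_v$ also records vortices lying on $\p\Omega$. Writing $\M$ for mass and $|T|$ for the mass measure, we set
\[
m=\inf\{\M(T_v):v\in W^{1,1}_g\},\qquad \mathcal M=\{v\in W^{1,1}_g:\M(T_v)=m\}.
\]
By Lemma \ref{class}, $m$ is the least mass in a homology class of integer rectifiable currents in $\overline\Omega$. If $n=2$, then $m=|D|$, where $D$ is the total degree of $g$. Finally, let $\Phi_v\le0$ solve
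\[
\Delta\Phi_v=2\pi|T_v|\ \text{ in }\Omega,\qquad\Phi_v=0\ \text{ on }\p\Omega .
\]
Our first result describes the limit of the minimizers.

\begin{theorem}\label{th1}
We have $\ve E_\ve(u_\ve)\to2\pi m$. Every sequence $\ve\to0$ has a subsequence along which, for some $u_*\in\mathcal M$ with $d^*ju_*=0$ in $\Omega$:
\begin{enumerate}
\item[(i)] $u_\ve\to u_*$ and $(\rho_\ve^2-1)/(2\ve)\to\Phi_{u_*}$ strongly in $W^{1,p}(\Omega)$ for all $p<n/(n-1)$;
\item[(ii)] $\ve e_\ve(u_\ve)\,dx\rightharpoonup2\pi|T_{u_*}|$ as measures on $\overline\Omega$;
\item[(iii)] $u_\ve\to u_*$ and $\ve^{-1}\ln\rho_\ve\to\Phi_{u_*}$ in $C^k_{\rm loc}((\Omega\cup\Sigma)\setminus\supp T_{u_*})$ for all $k$, where $\Sigma$ is the largest open subset of $\p\Omega$ on which $g$ is smooth.
\end{enumerate}
\end{theorem}

Next we turn to the \emph{excess energy} $R(\ve)=E_\ve(u_\ve)-2\pi m/\ve$. For $v\in\mathcal M$ define
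\begin{equation}\label{W}
W(v)=\lim_{L\to\infty}\Big(\int_{\{\Phi_v>-L\}}|\nabla v|^2-2\pi mL\Big)\in[0,\infty].
\end{equation}
The limit exists by Lemma \ref{lemW}. This is the renormalization of \cite{BBH}, with the small discs replaced by sublevel sets of $\Phi_v$.

\begin{theorem}\label{th2}
The function $R$ is nonnegative and nonincreasing, and every limit $u_*$ in Theorem \ref{th1} satisfies
\[
\lim_{\ve\to0}R(\ve)=W(u_*)=\min_{\mathcal M}W .
\]
If this number is finite, then $|T_{u_*}|(\p\Omega)=0$.
\end{theorem}

Our third result gives the size of the excess.

\begin{theorem}\label{th3}
{\rm(i)} If $n=2$, then $\min W<\infty$.

{\rm(ii)} Let $n\ge3$ and let $\Omega$ be uniformly convex. Suppose that $g\in C^1(\p\Omega\setminus\Gamma)$ and $|\nabla g|\le C/\dist(\cdot,\Gamma)$, where $\Gamma\subset\p\Omega$ is a nonempty smooth closed submanifold of dimension $n-3$. Then $\min W<\infty$.

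{\rm(iii)} Let $n\ge3$, let $g$ be smooth and assume $m>0$. Then there are $c,C>0$ such that, for small $\ve$,
\[
c\ln(1/\ve)\le R(\ve)\le C\ln(1/\ve).
\]
\end{theorem}

For $n=3$, part (ii) shows that $W$ selects among the minimal connections of the boundary defects. For $n\ge4$ it covers singular currents, such as branched complex curves in the ball of $\C^2$. In (iii), the condition $m>0$ means that $g$ has no smooth $S^1$--valued extension. Thus for such data the bounded excess in \eqref{GS} is a purely planar phenomenon.

Finally we sharpen \eqref{GS} itself. Let $n=2$ and let $g$ be smooth of total degree $D\ge1$; the domain may be multiply connected. Denote by $\mathcal C\subset\mathcal M$ the set of canonical harmonic maps
\begin{equation}\label{can}
v=v_0\prod_{i=1}^D\frac{z-a_i}{|z-a_i|},\qquad v=g\text{ on }\p\Omega,
\end{equation}
where the points $a_i\in\Omega$ may coincide and $v_0\in C^\infty(\overline\Omega;S^1)$ is harmonic. Convergence in $\mathcal C$ means convergence of the points and smooth convergence of $v_0$. The function $\xi_v=2(\bar\p\Phi_v+\bar v\,\bar\p v)$ is antiholomorphic and smooth on $\overline\Omega$, and we shall see that $W(v)=\int_\Omega|\xi_v|^2$. Consider the quadratic problem
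\begin{equation}\label{Weps}
W_\ve(v)=\min_{b\in H^1_0(\Omega;\C)}\int_\Omega e^{2\ve\Phi_v}\big|(1+\ve b)\xi_v+2\bar\p b\big|^2 .
\end{equation}

\begin{theorem}\label{th4}
In this setting there are $\ve_0>0$ and a compact set $\mathcal K\subset\mathcal C$ with the following properties.
\begin{enumerate}
\item[(i)] For $\ve<\ve_0$ we have exactly $R(\ve)=\min_{\mathcal K}W_\ve$. Moreover, $W_\ve$ is the sum of a power series in $\ve$ that converges uniformly on $\mathcal K$.
\item[(ii)] For $\ve<\ve_0$, each minimizer has the form $u_\ve=(1+O(\ve))\,e^{\ve\Phi_v}v$, uniformly on $\overline\Omega$, for some $v$ minimizing $W_\ve$ on $\mathcal K$. In particular it has at most $D$ zeros, all of positive degree.
\item[(iii)] We have
\[
E_\ve(u_\ve)=\frac{2\pi D}\ve+\min W+\ve\min\Big\{2\int_\Omega\Phi_v|\xi_v|^2:\ v\in\mathcal C,\ W(v)=\min W\Big\}+o(\ve),
\]
and every limit $u_*$ attains the last minimum.
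\end{enumerate}
\end{theorem}

\begin{remark}
In the unit disc, $e^{\Phi_v}v$ is a Blaschke product times $e^{i\psi}$ with $\psi$ harmonic, and $|\xi_v|=|\nabla\psi|$. So $\min W$ is the constant in \eqref{GS}. By (iii), the error in \eqref{GS} has exact order $\ve$ unless $g\in\mathcal H_D$. We do not address uniqueness of minimizers, and we do not determine the coefficient of the logarithm in Theorem \ref{th3}(iii).
\end{remark}

Two tools replace the planar techniques. The first is a monotonicity in $\ve$ (Lemma \ref{mono}), which refines the coarea lower bound of \cite{GS}. The second is a weighted estimate for Green potentials with the sharp leading constant (Lemma \ref{weighted}). Section \ref{prelim} contains these tools and the other preliminary material. The four theorems are then proved, in order, in Sections \ref{s1}--\ref{s4}.

\section{Preliminary estimates}\label{prelim}
We denote by $\D$ the unit disc of $\C$, and we put $\delta(x)=\dist(x,\R^n\setminus\Omega)$. If $\rho=|u|$, then $e_\ve(u)=\ve^{-2}|\nabla\rho|^2+\rho^{-2}|ju|^2$ and $Ju=d\rho\wedge ju/\rho$ on $\{\rho>0\}$. Hence
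\begin{equation}\label{CS}
2|Ju|\le\ve e_\ve(u).
\end{equation}
As in Ginzburg--Landau theory \cite{BBO,BBM}, we use the Hodge decomposition of a compactly supported $1$-form,
\begin{equation}\label{hodge}
A=d^*(\mathcal N*dA)+d\eta,\qquad\eta=\mathcal N*d^*A,
\end{equation}
where $\mathcal N$ is the fundamental solution of $-\Delta$. For standard facts on currents we refer to \cite{Fe,Si}.

\subsection{Vortex currents and the lower bound}
For $y\in\D$ the map $M_y(z)=(z-y)/(1-y\bar z)$ sends $\overline\D$ into itself and is the identity on $S^1$. We average over $y$, following \cite{HKL}.

\begin{lemma}\label{coarea}
Let $u\in H^1_g$ with $|u|\le1$. For a.e.\ $y\in\D$ the map $v_y=M_y(u)/|M_y(u)|$ lies in $W^{1,1}_g$, and $|\nabla v_y|\le C|\nabla u|/|u-y|$. For every open $O\subset\R^n$ and Borel $f\ge0$,
\begin{equation}\label{co}
\int_\D f(y)\,|T_{v_y}|(O)\,dy\le\int_{O\cap\{|u|<1\}}f(u)|Ju| .
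\end{equation}
In particular, for a.e.\ $y$ the current $T_{v_y}$ has finite mass and no mass on $\p\Omega$, and
\begin{equation}\label{lower}
\int_{\{|u|<1\}}f(u)|Ju|\ge m\int_\D f .
\end{equation}
\end{lemma}

\begin{proof}
The gradient bound follows from $|1-y\bar z|\ge|z-y|$. By Fubini, $|\nabla u|/|u-y|\in L^1$ for a.e.\ $y$, so that $M_y(u)/\max(|M_y(u)|,t)\to v_y$ in $W^{1,1}$ as $t\to0$.

Let $f\in C_c^\infty(\D)$ and
\[
\alpha=\int_\D f(y)\big(d\arg M_y-(z^1dz^2-z^2dz^1)\big)\,dy .
\]
This $1$-form is smooth on $\overline\D$, and $d\alpha=(2\pi f-2\int f)\,dz^1\wedge dz^2$. Its pull-back to $S^1$ is zero, so $\alpha=db+a_1dz^1+a_2dz^2$ with $a_i,b$ vanishing on $S^1$. Since $a_i(u),b(u)\in H^1_0$, we have $d(1_\Omega u^*\alpha)=1_\Omega u^*d\alpha$. Taking $U=u$ in \eqref{Tv} we obtain
\[
\int_\D f(y)\,T_{v_y}\,dy=1_{\{|u|<1\}}f(u)Ju .
\]
This identity extends to bounded Borel $f$. Apply it to $f1_{A_i}$, for a Borel partition $\{A_i\}$ of $\D$, and test with forms $\omega_i\in C_c^\infty(O)$, $|\omega_i|\le1$. Summing and taking the supremum gives \eqref{co}.
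\end{proof}

We recall two results of Alberti, Baldo and Orlandi \cite[Theorems 3.8 and 5.6]{ABO}, the first combined with the coarea formula.
\begin{enumerate}
\item[(A)] If $v\in W^{1,1}_{\rm loc}(O;S^1)$, then for a.e.\ $\theta$ the set $\{v=e^{i\theta}\}$ carries an integer rectifiable $(n-1)$-current $S_\theta$ with $2\pi\p S_\theta=djv$ in $O$. Also $\int_I|S_\theta|\,d\theta=1_{\{v\in e^{iI}\}}|\nabla v|\,dx$ for intervals $I\subset(0,2\pi)$.
\item[(B)] If $S$ is an integer rectifiable $(n-1)$-current of finite mass, then $2\pi\p S=djv$ for some $v\in W^{1,1}_{\rm loc}(\R^n;S^1)$.
\end{enumerate}

\begin{lemma}\label{class}
For any $v_0\in W^{1,1}_g$, the currents $T_v$, $v\in W^{1,1}_g$, are exactly the currents $T_{v_0}+\p S$ with $S$ integer rectifiable, of finite mass and supported in $\overline\Omega$. Those of finite mass are integer rectifiable.
\end{lemma}

\begin{proof}
Extend $v\bar v_0$ by $1$. Then $2\pi(T_v-T_{v_0})=dj(v\bar v_0)$ in $\R^n$, and (A) provides $S$. Conversely, given $S$, take $v$ from (B). The form $jv-2\pi S$ is closed in $\R^n$, hence exact. So outside $\overline\Omega$ the map $v$ has a lifting, which extends to a function $\theta\in W^{1,1}_{\rm loc}(\R^n)$. The map $v_0ve^{-i\theta}\in W^{1,1}_g$ has vortex current $T_{v_0}+\p S$.

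For the last claim choose $v_0$ by Lemma \ref{coarea}. Apply (A) and the boundary rectifiability theorem, first to $T_{v_0}$ in $\Omega$ and then to $T_v-T_{v_0}$ in $\R^n$.
\end{proof}

\begin{lemma}\label{mono}
Let $u\in H^1_g$, $|u|\le1$, and $\ve\le\lambda\le1$. Then $u^{(\lambda)}=|u|^{\lambda/\ve-1}u\in H^1_g$ satisfies
\[
0\le E_\lambda(u^{(\lambda)})-\frac{2\pi m}\lambda\le E_\ve(u)-\frac{2\pi m}\ve .
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{CS} and \eqref{lower} with $f=1$. A computation gives $e_\lambda(u^{(\lambda)})=|u|^{2\lambda/\ve-2}e_\ve(u)$. Using \eqref{CS} and \eqref{lower} again,
\[
E_\ve(u)-E_\lambda(u^{(\lambda)})\ge\frac{2m}\ve\int_\D\big(1-|y|^{2\lambda/\ve-2}\big)dy=\frac{2\pi m}\ve-\frac{2\pi m}\lambda .\qedhere
\]
\end{proof}

\subsection{Weighted estimates for Green potentials}
Let $G$ be the inverse of $-\Delta$ in $\Omega$ with zero boundary values; potentials are extended by zero. We have $|\nabla G\mu|\le CI|\mu|$, where $I\mu(x)=\int|x-y|^{1-n}d\mu(y)$. The operator $G$ is compact from finite measures to $W^{1,p}_0$ for $p<n/(n-1)$.

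We say that a measure $\mu\ge0$ has \emph{growth $\Lambda$} if $\mu(B_r)\le\Lambda r^{n-2}$ for all balls. In that case
\begin{equation}\label{far}
\int_{|x-y|>r}|x-y|^{1-n}d\mu(y)\le C\Lambda/r .
\end{equation}
The remaining part of $I\mu$ has integral at most $Cr\mu(B_{2r})$ over $B_r$, and at most $Cr\mu(\R^n)$ over $\R^n$. The first bound gives $\int_{B_r}I\mu\le C\Lambda r^{n-1}$. By the inequalities of Poincar\'e and Chebyshev (the latter with $r=2C\Lambda/t$),
\begin{equation}\label{bmo}
\|G\mu\|_{BMO(\R^n)}\le C\Lambda,\qquad|\{I\mu>t\}|\le C\Lambda\,\mu(\R^n)\,t^{-2}.
\end{equation}

\begin{lemma}\label{weighted}
Let $\beta$ be a finite measure on $\Omega$ with values in $2$-forms, of total mass $\|\beta\|$. Put $\Psi=G\beta$, $\Phi=-G|\beta|$ and $\omega=e^{2\ve\Phi}$.
\begin{enumerate}
\item[(a)] Both $\int\omega|\nabla\Phi|^2$ and $\int\omega|\nabla\Psi|^2$ are at most $\|\beta\|/(2\ve)$.
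\item[(b)] If $|\beta|$ has growth $\Lambda$, then $\int\omega|d^*\Psi|^2\le\|\beta\|/(2\ve)+C(\Lambda,\Omega)$.
\item[(c)] If $\beta/2\pi$ is an integer rectifiable current, then $\limsup_{\ve\to0}2\ve\int\omega|d^*\Psi|^2\le\|\beta\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By mollification and Fatou's lemma we may assume that $\Phi=-G\mu$, with $\beta,\mu$ smooth and $|\beta|\le\mu$. Then $|\Psi|\le|\Phi|$ and $\Delta\omega\ge0$. Integrating by parts,
\begin{align*}
\int\omega|\nabla\Psi|^2&=\int\tfrac12|\Psi|^2\Delta\omega+\omega\,\Psi\cdot\beta\le\int\tfrac12\Phi^2\Delta\omega+\omega|\Phi|\mu\\
&=\int\omega|\nabla\Phi|^2=\frac1{2\ve}\int(1-\omega)\mu .
\end{align*}

(b) We have $d^*\Psi=\mathcal R(\nabla\Psi)$, where $\mathcal R$ is the Fourier multiplier
\[
(\hat F_1,\dots,\hat F_n)\longmapsto-\iota_e\Big(\sum_ie_i\hat F_i\Big),\qquad e=\xi/|\xi|,
\]
and $\iota_e$ is contraction with $e$. Its norm on $L^2(\R^n)$ is at most $1$. By \eqref{bmo} and the John--Nirenberg inequality, $e^{2\ve_1\Phi}$ is an $A_2$ weight with a universal constant for some $\ve_1=\ve_1(\Lambda,\Omega)>0$. The entries of $\mathcal R$ are second order Riesz transforms, so $\mathcal R$ has norm at most $C$ on $L^2(e^{2\ve_1\Phi})$ by \cite{CF}.

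Interpolation with change of measure \cite{SW} now bounds the norm of $\mathcal R$ on $L^2(\omega)$ by $C^{\ve/\ve_1}\le1+C'\ve$ for $\ve\le\ve_1$. (This use of interpolation is taken from Pattakos and Volberg \cite{PV}.) Thus (b) follows from (a). For $\ve>\ve_1$ it suffices to use $|d^*\Psi|\le C|\nabla\Psi|$.

(c) Let $K_\Lambda=\{x:|\beta|(B_r(x))\le\Lambda r^{n-2}\ \text{for all }r\}$, $\beta_1=1_{K_\Lambda}\beta$ and $\beta_2=\beta-\beta_1$. Then $|\beta_1|$ has growth $2^{n-2}\Lambda$. The density of $|\beta|$ is finite a.e., so $\|\beta_2\|\to0$ as $\Lambda\to\infty$. Since $\Phi\le-G|\beta_i|$, we may apply (b) to $\beta_1$ and (a) to $\beta_2$. The upper limit in (c) is therefore at most $(\|\beta_1\|^{1/2}+C\|\beta_2\|^{1/2})^2$. Let $\Lambda\to\infty$.
\end{proof}

\subsection{The energy to leading order}
\begin{proposition}\label{first}
$\lim_{\ve\to0}\ve E_\ve(u_\ve)=2\pi m$.
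\end{proposition}

\begin{proof}
The lower bound is contained in Lemma \ref{mono}. As $E_\ve$ decreases with $\ve$, it is enough to prove the upper bound for $\ve=1/k$, $k\in\mathbb N$.

\step{Step 1: A good map near the boundary.}
Fix $U\in H^1_g$ with $|U|\le1$. For $|y|<1/2$ write $M_y(U)=e^{h_0}v_0$ with $|v_0|=1$. The kernels $\ve|z|^{2\ve-2}1_{\{|z|<2\}}$ are radially decreasing and bounded in $L^1$. Hence
\[
\gamma(s):=\sup_{0<\ve\le1}\ \ve\int_{\{0<\delta<s\}}e^{2\ve h_0}\big(|\nabla h_0|^2+|\nabla v_0|^2\big)
\]
is at most a constant times the maximal function, at $y$, of the image under $U$ of the measure $1_{\{0<\delta<s\}}|\nabla U|^2dx$. By the weak $(1,1)$ inequality and monotonicity in $s$, $\gamma(s)\to0$ as $s\to0$ for a.e.\ $y$. Fix such a $y$ for which, in addition, $h_0\in W^{1,1}_0$ and $v_0$ has the properties in Lemma \ref{coarea}.

Let $\sigma>0$ and $\M(T_{v_1})<m+\sigma$. Let $X$ be a smooth vector field, supported in a thin neighborhood of $\p\Omega$ and equal to the inner normal on $\p\Omega$. Put $\Theta=\mathrm{id}+tX$ and $v=v_0\cdot(v_1\bar v_0)\circ\Theta^{-1}$, with $v_1\bar v_0$ extended by $1$. Then $v=v_0$ near $\p\Omega$, and
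\[
T_v=\Theta_\#T_{v_1}+(T_{v_0}-\Theta_\#T_{v_0}).
\]
The last term has small mass when the neighborhood is thin, because $|T_{v_0}|(\p\Omega)=0$. Taking then $t$ small, we get $\M(T_v)<m+2\sigma$. Choose $s$ so that $v=v_0$ on $\{0<\delta<s\}$ and $\gamma(s)<\sigma$.

\step{Step 2: Gluing.}
Let $\zeta\in C_c^\infty(\Omega;[0,1])$ equal $1$ on $\{\delta\ge s\}$. Let $\Psi,\Phi$ be the potentials of $\beta=djv$ in $\Omega$. Apply \eqref{hodge} to $jv$ multiplied by a larger cut-off function. Near $\supp\zeta$ this gives $jv=d^*\Psi+d\eta+Z$, with $\eta\in W^{1,1}$ and $Z$ smooth. Define
\[
\psi_1=e^{\ve(\Phi-i\eta)},\qquad\psi_0=e^{\ve h_0},\qquad\psi=\zeta\psi_1+(1-\zeta)\psi_0,\qquad u=|\psi|\Big(\frac\psi{|\psi|}\Big)^kv .
\]
Then $u\in W^{1,1}$ has trace $g$, and $e_\ve(u)=|\mathcal D\psi|^2$ with $\mathcal D\psi=\ve^{-1}d\psi+i\psi\,jv$. We estimate the three terms in
\[
\mathcal D\psi=\zeta\,\mathcal D\psi_1+(1-\zeta)\,\mathcal D\psi_0+\ve^{-1}(\psi_1-\psi_0)\,d\zeta .
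\]
Since $|\mathcal D\psi_1|^2=e^{2\ve\Phi}(|\nabla\Phi|^2+|d^*\Psi+Z|^2)$, Lemma \ref{weighted} gives $\limsup\ve\|\zeta\mathcal D\psi_1\|_2^2\le2\pi\M(T_v)$. Next, $\ve\|(1-\zeta)\mathcal D\psi_0\|_2^2\le\gamma(s)$. Finally $\ve^{-1}|\psi_1-\psi_0|^2$ tends to zero a.e.\ and is dominated by $2(|\Phi|+|\eta|+|h_0|)$. Therefore
\[
\limsup(\ve E_\ve(u))^{1/2}\le(2\pi(m+2\sigma))^{1/2}+\sigma^{1/2},
\]
and we let $\sigma\to0$.
\end{proof}

\subsection{Local properties of minimizers}
Put $\mu_\ve=\ve e_\ve(u_\ve)\,dx$ and $\Phi_\ve=(\rho_\ve^2-1)/(2\ve)$. The variations $(1+t\phi)u_\ve$ and $e^{it\phi}u_\ve$ give the known equations \cite{Lin89,GS}
\begin{equation}\label{EL}
\Delta\Phi_\ve=\mu_\ve,\qquad d^*ju_\ve=0\qquad\text{in }\Omega .
\end{equation}
Call $u$ a \emph{local minimizer} if it minimizes $E_\ve$ on every ball for its own boundary values. Set
\[
H(x,r)=\fint_{\p B_r(x)}|u|^2,\qquad N(x,r)=\frac{\ve^2r^{2-n}E_\ve(u;B_r(x))}{|S^{n-1}|\,H(x,r)} .
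\]
The first equation in \eqref{EL} and stationarity under domain variations imply that
\begin{equation}\label{alm}
r\p_rH=2NH,\quad\text{and both }r^{2-n}E_\ve(u;B_r(x))\text{ and }N(x,r)\text{ are nondecreasing in }r.
\end{equation}
Moreover, $N$ is constant only if $u$ is homogeneous of degree $N$ about $x$. See \cite[Lemmas 2.1 and 2.2]{AHL}; the computation there uses only these two identities. The next lemma is due to Lin \cite{Lin89,Lin91}. We include the argument for our target.

\begin{lemma}\label{lin}
For fixed $\ve$, local minimizers are continuous. If $u(x)=0$ and $H(x,r_0)>0$ for some $r_0$, then along a sequence $r\to0$ the maps $u(x+r\,\cdot)/H(x,r)^{1/2}$ converge locally uniformly to a nonzero local minimizer, homogeneous of degree $N(x,0+)>0$.
\end{lemma}

\begin{proof}
Since $e_\ve(u)$ is comparable to $|\nabla u|^2$, the gradient of a local minimizer satisfies interior $L^q$ estimates for some $q>2$, see \cite{GG}. Let $u_k$ be local minimizers in $B_1$ with bounded energy. Their energy in thin annuli is then uniformly small, so competitors can be glued to $u_k$ by linear interpolation. If the means $c_k$ of $u_k$ are bounded, it follows that a subsequence converges strongly in $H^1_{\rm loc}$ to a local minimizer. If $|c_k|\to\infty$, then $u_k/|u_k|$ subconverges to a constant, the limiting functional has constant coefficients, and $u_k-c_k$ subconverges strongly to a harmonic function.

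We claim that $\theta^{2-n}E_\ve(u;B_\theta)\le\frac12E_\ve(u;B_1)$ for some $\theta>0$ independent of $u$. Otherwise, after normalizing the energy, \eqref{alm} yields a limit whose energy in $B_r$ is at least $r^{n-2}/2$ for all $r<1$. This is impossible for a harmonic function. For a local minimizer it gives $r\p_rH\ge c>0$, contradicting $H\ge0$. Morrey's lemma now gives uniform H\"older estimates. The assertion on blow-ups follows from these, from strong compactness and from \eqref{alm}.
\end{proof}

Where $u\neq0$ we write locally $u=\rho e^{i\varphi}$ and unroll the cone:
\begin{equation}\label{w}
w=\rho e^{i\ve\varphi},\qquad|\nabla w|^2=\ve^2e_\ve(u).
\end{equation}
If $u$ is a local minimizer, then $w$ is harmonic.

\begin{lemma}\label{gap}
Let $\ve\le1/2$. At a zero $x$ as in Lemma \ref{lin} we have $N(x,0+)\ge\ve$. If $n=2$ and $N(x,0+)<1/2$, the zero is isolated.
\end{lemma}

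\begin{proof}
Assume $N(x,0+)<1/2$ and apply Federer's dimension reduction. Suppose that a homogeneous local minimizer is invariant along a subspace $L$ and vanishes at some $x'\notin L$. A blow-up at $x'$ is invariant along $L+\R x'$. Its degree is no larger, since $N(x',0+)\le N(x',\infty)$. We arrive at a map of degree $\alpha\in(0,N(x,0+)]$ that depends on $k$ variables and has no zero in $\R^k\setminus\{0\}$.

If $k\ne2$, then $w$ is a single-valued homogeneous harmonic function on $\R^k\setminus\{0\}$, which is impossible for $0<\alpha<1$. If $k=2$, then $w=r^\alpha(Ae^{i\alpha\theta}+Be^{-i\alpha\theta})$ on the universal cover. Periodicity of $|w|$ forces $AB=0$. Hence $\varphi=\pm\alpha\theta/\ve+\text{const}$, and $\alpha/\ve$ is a positive integer.

When $n=2$, the exclusion of $k=1$ shows that every blow-up at $x$ vanishes only at the origin. So $x$ is isolated.
\end{proof}

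\begin{lemma}\label{bdry}
Let $x_0\in\Omega\cup\Sigma$. There are $C,s_0>0$, independent of $\ve$, such that
\[
r^{2-n}\mu_\ve(B_r(x))\le C\big(s^{2-n}\mu_\ve(B_s(x_0))+\ve\big)\quad\text{for }s<s_0,\ r<s/8,\ x\in\overline\Omega\cap B_{s/8}(x_0).
\]
In particular, if $g$ is smooth, the measures $\mu_\ve$ have growth $\Lambda$ independent of $\ve$.
\end{lemma}

\begin{proof}
This is trivial for $n=2$. For $n\ge3$, in view of \eqref{alm}, we only need a monotonicity formula at boundary points near $x_0$. We argue as in \cite{SU}. Flatten the boundary by coordinates whose differential is $\mathrm{Id}+O(r)$ on $B_r$. Let $\varphi_0$ be a smooth extension of a local phase of $g$, and let $F(r)$ be the energy of $\tilde u=u_\ve e^{-i\varphi_0}$ in the half ball of radius $r$.

Multiplication by $e^{\pm i\varphi_0}$ changes $e_\ve^{1/2}$ by at most $C$. Comparing $u_\ve$ with $e^{i\varphi_0}\tilde u(rx/|x|)$ we find
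\[
F(r)\le(1+Cr)\frac r{n-2}F'(r)+Cr^{n-1}.
\]
Hence $e^{Cr}(r^{2-n}F(r)+1)$ is nondecreasing, for a larger $C$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s1}
\subsection{Compactness in $W^{1,p}$}
Fix $1<p<n/(n-1)$. By Proposition \ref{first} the measures $\mu_\ve$ are bounded. By \eqref{EL}, the functions $\Phi_\ve=-G\mu_\ve$ are precompact in $W^{1,p}_0$ and bounded in $L^q$ for all $q<n/(n-2)$.

Let $U$ be the harmonic extension of $g$, so that $d^*jU=0$. Apply \eqref{hodge} to $A_\ve=1_\Omega(ju_\ve-jU)$, writing $A_\ve=\gamma_\ve+d\eta_\ve$. By \eqref{CS}, $dA_\ve=2\cdot1_\Omega(Ju_\ve-JU)$ is bounded in $L^1$. Hence $\gamma_\ve$ is precompact in $L^p_{\rm loc}(\R^n)$.

Outside $\Omega$ we have $d\eta_\ve=-\gamma_\ve$. So the traces of $\eta_\ve$ are precompact in $W^{1-1/p,p}(\p\Omega)$ modulo locally constant functions. Inside $\Omega$, $\eta_\ve$ is harmonic by \eqref{EL}. Thus $ju_\ve-dk_\ve$ is precompact in $L^p(\Omega)$, for some $k_\ve$ in the span of the harmonic functions $k_i$ that equal $2\pi$ on one component of $\p\Omega$ and $0$ on the others. Comparing $u_\ve$ with $u_\ve e^{\pm ik_i}$ gives
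\[
2\Big|\int_\Omega ju_\ve\cdot dk_i\Big|\le\int_\Omega|dk_i|^2 .
\]
Hence $dk_\ve$ is bounded in a finite dimensional space, and $ju_\ve$ is precompact in $L^p$.

We have $|\{\rho_\ve<1/2\}|\le C\ve^q$, and we may choose $q>p/(2-p)$. By H\"older's inequality,
\[
\int_{\{\rho_\ve<1/2\}}|\nabla u_\ve|^p\le C\ve^{-p/2+q(1-p/2)}\to0 .
\]
On the complement, $du_\ve=u_\ve(d\rho_\ve/\rho_\ve+i\,ju_\ve/\rho_\ve^2)$, and $\|\nabla\rho_\ve\|_2^2\le C\ve$. It follows that a subsequence of $u_\ve$ converges strongly in $W^{1,p}$ to some $u_*\in W^{1,1}_g$ with $d^*ju_*=0$.

We may assume that $\mu_\ve\rightharpoonup\mu$ on $\overline\Omega$. By \eqref{Tv}, $2\cdot1_\Omega Ju_\ve=2\cdot1_\Omega JU+dA_\ve\to2\pi T_{u_*}$. So $2\pi|T_{u_*}|\le\mu$ by \eqref{CS}. Since $\mu(\overline\Omega)=2\pi m$, we get $u_*\in\mathcal M$ and $\mu=2\pi|T_{u_*}|$. Consequently $\Phi_\ve\to\Phi_{u_*}$. This proves (i) and (ii).

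\subsection{Convergence away from the vortex current}
Let $x_0\in(\Omega\cup\Sigma)\setminus\supp T_{u_*}$. By (ii) and Lemma \ref{bdry}, there is $r_1>0$ such that $r^{2-n}\mu_\ve(B_r(x))\to0$, uniformly for $x$ near $x_0$ and $r\le2r_1$.

For such $x\in\Omega$ take $r=\min(r_1,\delta(x))$. Then $\fint_{B_r(x)}\rho_\ve\to1$ uniformly. This is clear if $r=r_1$. Otherwise it follows from Poincar\'e's inequality in $B_{2r}(x)$, applied to $1-\rho_\ve$ extended by zero. As $H$ is nondecreasing, we get $H(x,r)\ge1/2$ and $N(x,r)=o(\ve)$. By \eqref{alm} and Lemma \ref{gap}, $u_\ve$ has no zeros in a fixed neighborhood of $x_0$ when $\ve$ is small.

Shrink $r_1$ and the neighborhood, and let $V$ be a simply connected relative neighborhood of $x_0$ in $\Omega$. The function $w_\ve$ of \eqref{w} is single-valued and harmonic there. By the mean value property and Poincar\'e's inequality,
\[
\fint_{B_r(x)}|w_\ve-w_\ve(x)|^2\le C\ve\,r^{2-n}\mu_\ve(B_r(x)).
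\]
Hence $\rho_\ve\to1$ uniformly in $V$. So the phase $\varphi_\ve$ belongs to $H^1(V)$, and by (i) it can be chosen bounded in $W^{1,1}(V)$. If $x_0\in\Sigma$, we choose it equal to a fixed smooth phase $\varphi_0$ of $g$ on $\p\Omega$. This is possible because integer-valued $H^{1/2}$ functions are locally constant.

The harmonic functions $(w_\ve-1)/\ve$ are dominated by $2|\Phi_\ve|+|\varphi_\ve|$, hence bounded in $L^1(V)$. Their boundary values $(e^{i\ve\varphi_0}-1)/\ve$ are bounded in every $C^k$. So they are bounded in every $C^k$ near $x_0$, and the same is true of $\ve^{-1}\log w_\ve=\ve^{-1}\ln\rho_\ve+i\varphi_\ve$. The limits are identified by (i), and (iii) follows.\qed

\section{Proof of Theorem \ref{th2}}\label{s2}
\begin{lemma}\label{lemW}
For $v\in\mathcal M$ the limit \eqref{W} exists, and it is infinite if $|T_v|(\p\Omega)>0$. With $E_\lambda=\infty$ outside $H^1$,
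\begin{equation}\label{Wsup}
W(v)=\sup_{0<\lambda\le1}\Big(E_\lambda(e^{\lambda\Phi_v}v)-\frac{2\pi m}\lambda\Big)=\lim_{\lambda\to0}\Big(E_\lambda(e^{\lambda\Phi_v}v)-\frac{2\pi m}\lambda\Big).
\end{equation}
\end{lemma}

\begin{proof}
The case $m=0$ is trivial, so let $m>0$. Put $\phi=-\Phi_v$, $m_0=|T_v|(\Omega)$ and $a(L)=\int_{\{\phi<L\}}|\nabla v|^2$.

The function $\phi_L=\min(\phi,L)$ is the Green potential of a measure $\nu_L$ that vanishes on the open set $\{\phi>L\}$. Also $\phi=\infty$ at $|T_v|$-a.e.\ point of $\Omega$, because the $(n-2)$-density is positive there. By the symmetry of $G$,
\begin{equation}\label{level}
\int_{\{\phi<L\}}|\nabla\phi|^2=\int\phi_L\,d\nu_L=\int\phi\,d\nu_L=2\pi\int_\Omega\phi_L\,d|T_v|=2\pi m_0L .
\end{equation}

Let $0\le L<L'$ with $a(L')<\infty$. Let $\chi$ equal $1$ on $[0,L]$, vanish on $[L',\infty)$ and be affine in between. Apply \eqref{lower} to $u=\chi(\phi)v\in H^1_g$ with $f(y)=1/|y|$. Together with \eqref{level} this gives
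\[
2\pi m(L'-L)\le\int_{\{L<\phi<L'\}}|\nabla\phi||\nabla v|\le\big(2\pi m_0(L'-L)\big)^{1/2}\big(a(L')-a(L)\big)^{1/2}.
\]
Thus $a(L')-a(L)\ge2\pi(m^2/m_0)(L'-L)$. So $a(L)-2\pi mL$ is nonnegative and nondecreasing, and it tends to infinity if $m_0<m$. By \eqref{level} and Fubini,
\[
E_\lambda(e^{\lambda\Phi_v}v)-\frac{2\pi m}\lambda=\int_0^\infty2\lambda e^{-2\lambda L}\big(a(L)+2\pi m_0L-4\pi mL\big)\,dL .
\]
If $m_0=m$, the right side increases to $W(v)$ as $\lambda\downarrow0$. If $m_0<m$, it is at least $\pi(m-m_0)^2/(\lambda m_0)$ and tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{mono}, $R$ is nonnegative and nonincreasing. By \eqref{Wsup}, $R(0+)\le W(v)$ for all $v\in\mathcal M$.

For the converse let $h_\ve=\ve^{-1}\ln\rho_\ve$ and fix $\lambda$. Along a further subsequence in Theorem \ref{th1}(i), we have a.e.
\[
e_\lambda(u_\ve^{(\lambda)})=e^{2\lambda h_\ve}\rho_\ve^{-4}\big(|\nabla\Phi_\ve|^2+|ju_\ve|^2\big)\longrightarrow e_\lambda(e^{\lambda\Phi_{u_*}}u_*).
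\]
Fatou's lemma and Lemma \ref{mono} give $E_\lambda(e^{\lambda\Phi_{u_*}}u_*)-2\pi m/\lambda\le R(0+)$. Hence $W(u_*)\le R(0+)$. The last assertion of the theorem is part of Lemma \ref{lemW}.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s3}
\subsection{A refined upper bound}
Let $n\ge3$ and let $\Omega'$ be a thin exterior collar of $\p\Omega$. Let $\tilde U\in H^1(\R^n\setminus\overline\Omega)$ be an extension of $g$ that vanishes outside $\Omega'$, with $|\tilde U|\le1$.

\begin{proposition}\label{refined}
Let $v\in W^{1,1}_g$ be such that $|T_v|$ has growth $\Lambda$ and no mass on $\p\Omega$. For $2<p\le3$ put
\[
\nu=2\pi|T_v|+2|J\tilde U|\,dx,\qquad K=1+\|\nabla\tilde U\|_{L^p(\Omega')}+\|I\nu\|_{L^p(\Omega')} .
\]
Then
\[
E_\ve(u_\ve)\le\frac{2\pi\M(T_v)}\ve+C(\Lambda,\Omega)\Big(K^2+\frac1{p-2}\Big).
\]
\end{proposition}

\begin{proof}
Let $A$ equal $jv$ in $\Omega$ and $j\tilde U$ outside. By \eqref{Tv}, $dA=2\pi T_v+2J\tilde U$. Write \eqref{hodge} as $A=d^*\tilde\Psi+d\eta$. Then $\|\tilde\Psi\|_{W^{1,p}(\Omega')}+\|\nabla\eta\|_{L^p(\Omega')}\le CK$.

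Put $\Psi=G(2\pi T_v)$. In $\Omega$, $\tilde\Psi-\Psi$ is the harmonic extension of the trace of $\tilde\Psi$, so its $W^{1,p}$ norm is at most $CK$. Subtract from $\eta$ a suitable multiple of $2\pi$ on each component of $\Omega'$, and extend the result to a function $\eta_1$ with $\|\nabla\eta_1\|_{L^p(\Omega)}\le CK$. The map $v'=ve^{i(\eta_1-\eta)}$ has trace $g$, and
\[
jv'=d^*\Psi+Z,\qquad\|Z\|_{L^p(\Omega)}\le CK .
\]
By \eqref{bmo}, $\|d^*\Psi\|_{p'}\le C(p-2)^{-1/p'}\le C(p-2)^{-1/2}$. Now expand
\[
E_\ve(e^{\ve\Phi_v}v')=\int_\Omega e^{2\ve\Phi_v}\big(|\nabla\Phi_v|^2+|d^*\Psi+Z|^2\big)
\]
and apply Lemma \ref{weighted}(a),(b) and H\"older's inequality.
\end{proof}

\subsection{The cases of bounded excess}
\begin{proof}[Proof of (i)]
Since $T_v(1)=\frac1\pi\int JU=D$, we have $m\ge|D|$. Fix $a\in\Omega$. The boundary map $g\cdot((z-a)/|z-a|)^{-D}$ has total degree zero, so it has a harmonic extension $v_0\in H^1(\Omega;S^1)$. The map $v=v_0\,((z-a)/|z-a|)^D$ has a single vortex of degree $D$, whence $m=|D|$. Near $a$ we have $\Phi_v=|D|\ln|z-a|+O(1)$ and $|\nabla v|^2=D^2|z-a|^{-2}+O(|z-a|^{-1})$. So $W(v)<\infty$.
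\end{proof}

\begin{proof}[Proof of (ii)]
Let $\delta_\Gamma=\dist(\cdot,\Gamma)$ and let $\Pi$ be the nearest point projection onto $\p\Omega$. Extend $g$ to both sides of $\p\Omega$ by
\[
\tilde U(x)=\chi\big(|x-\Pi x|/\delta_\Gamma(\Pi x)\big)\,g(\Pi x),
\]
where the cut-off function $\chi$ equals $1$ near $0$ and has small support. Then $|\nabla\tilde U|\le C/\delta_\Gamma$. As $\Gamma$ has codimension three, $1/\delta_\Gamma\in L^{5/2}_{\rm loc}$ and $\delta_\Gamma^{-2}dx$ has finite growth on bounded sets. Using \eqref{far} with $r=\delta_\Gamma(x)/2$ we get $I|J\tilde U|\le C/\delta_\Gamma$.

Let $T=T_{u_*}$. Since $J\tilde U=0$ near $\p\Omega\setminus\Gamma$, formula \eqref{Tv} shows that $\p T$ is supported in $\Gamma$. By the constancy theorem \cite[4.1.31]{Fe}, $\p T$ is a combination of the components of $\Gamma$ with constant multiplicities. By Lemma \ref{class} and convexity, $T$ minimizes mass among all integral currents with this boundary. In particular, it is supported in the convex hull of $\Gamma$.

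Choose a smooth uniformly convex defining function $\sigma$ of $\Omega$, with $-\sigma$ comparable to $\delta$. Choose also a smooth vector-valued map $F$ with $|F|$ comparable to $\delta_\Gamma$ on $\overline\Omega$. For large $C$ the functions $C\sigma\pm F_i$ are convex and vanish on $\Gamma$, so they are nonpositive on its convex hull. Thus $\delta_\Gamma\le C\delta$ on $\supp T$. It follows that $|T|(\p\Omega)=0$ and
\begin{equation}\label{wedge}
\dist(x,\supp T)\ge c\,\delta_\Gamma(x)\qquad\text{for }x\notin\Omega .
\end{equation}

For $x\in\Gamma$ let $M(r)=|T|(B_r(x))$. Compare $T$ with the cone of vertex $x$ over the boundary of its restriction to $B_r(x)$. For $y\in\Gamma$, the component of $y-x$ normal to $\Gamma$ is $O(|y-x|^2)$. Hence $M\le\frac r{n-2}M'+Cr^{n-1}$ for a.e.\ small $r$, and so $M(r)\le Cr^{n-2}$. With the interior monotonicity formula, this shows that $|T|$ has finite growth.

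By \eqref{far} and \eqref{wedge}, $I|T|\le C/\delta_\Gamma$ in $\Omega'$. Proposition \ref{refined} with $p=5/2$ gives $R\le C$, and Theorem \ref{th2} completes the proof.
\end{proof}

\subsection{Logarithmic excess for smooth data}
We prove (iii). Extend $g$ to a collar $\{0<\delta<s_0\}$ as a smooth $S^1$--valued map, still called $g$. Taking $U=g$ in the collar, we see from \eqref{Tv} that every $T_v$ is a cycle.

\step{Step 1: The upper bound.}
By Lemma \ref{bdry} and Theorem \ref{th1}(ii), $|T_{u_*}|$ has finite growth. Let $X$ be a smooth extension of the inner normal. By the homotopy formula and Lemma \ref{class}, $(\mathrm{id}+\ve X)_\#T_{u_*}=T_v$ for some $v$. This current has mass at most $m+C\ve$ and uniformly bounded growth, and it is supported in $\{\delta\ge c\ve\}$.

Apply Proposition \ref{refined} with a smooth $\tilde U$ and $p=2+1/\ln(1/\ve)$. By \eqref{far}, $I\nu\le C/\ve$ in $\Omega'$. Hence \eqref{bmo} gives
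\[
K^2\le K^p\le C+C\int_1^{C/\ve}t^{p-3}\,dt\le C\ln(1/\ve).
\]
Therefore $R(\ve)\le C\ln(1/\ve)$.

\step{Step 2: Nearly minimizing currents come close to the boundary.}
Suppose that $\M(T_v)\le m+\ve^{2/3}$. Compose $x\mapsto(1-t)x$ with the nearest point retraction onto $\overline\Omega$. For small $t$ this map is homotopic to the identity within $\overline\Omega$. Its local Lipschitz constant is at most $1+Ct$, and it is $1-t$ on $\{\delta>C_1t\}$. By Lemma \ref{class} and $n\ge3$,
\[
m\le(1-t)(m+\ve^{2/3})+Ct\,|T_v|(\{\delta\le C_1t\}).
\]
Taking $C_1t=\sqrt\ve$ and using $m>0$, we obtain $|T_v|(\{\delta\le\sqrt\ve\})\ge c$.

Extend $v\bar g$ by $1$ outside $\Omega$. Its level sets $S_\theta$ from (A) satisfy $\p S_\theta=T_v$ in $\{\delta<s_0\}$. Subtract from $T_v$ the boundary of the restriction of $S_\theta$ to $\{\delta<s\}$. For a.e.\ $s\in(\sqrt\ve,s_0)$, what remains is the part of $T_v$ in $\{\delta\ge s\}$ together with the slice of $S_\theta$ by $\{\delta=s\}$. By Lemma \ref{class} the total mass is at least $m$, so the slice has mass at least $c-\ve^{2/3}$. Integrating with respect to $ds/s$ and over $\theta\in(\pi/2,3\pi/2)$ gives
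\begin{equation}\label{layer}
\int_{\{\sqrt\ve<\delta<s_0,\ \operatorname{Re}(v\bar g)<0\}}\frac{|\nabla(v\bar g)|}\delta\ge c\ln(1/\ve).
\end{equation}

Now write $u=u_\ve$ and $R=R(\ve)$. By \eqref{co} and \eqref{CS}, $\int_\D(\M(T_{v_y})-m)\,dy\le\ve R/2$. By Step 1, \eqref{layer} therefore applies to $v_y$ for at least half of the points $|y|<1/2$. For these $y$, the condition $\operatorname{Re}(v_y\bar g)<0$ implies $|u-g|\ge c_0$, with $c_0>0$ universal. Averaging in $y$, we get
\begin{equation}\label{avg}
\int_O\frac{1+|\nabla u|}\delta\ge c\ln(1/\ve),\qquad O=\{\sqrt\ve<\delta<s_0,\ |u-g|\ge c_0\}.
\end{equation}

\step{Step 3: The lower bound.}
We bound the integral in \eqref{avg} from above. Put $h=\ve^{-1}\ln|u|$. For $1\le\ell\le1/\ve$, Lemma \ref{mono} gives $E_{1/\ell}(u^{(1/\ell)})\le2\pi m\ell+R$. With Hardy's inequality this yields
\begin{equation}\label{hardy}
\int_{\{h>-2\ell\}}(1+|\nabla u|)^2\le C(\ell+R),\qquad\int_\Omega\frac{(1-e^{h/\ell})^2}{\delta^2}\le\frac{C(\ell+R)}{\ell^2}.
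\end{equation}
We split $O$ according to the value of $h$.

First, $|u-g|\le2|u^{(1)}-g|$ in the collar. Hardy's inequality for $u^{(1)}-U$ gives $\int_O\delta^{-2}\le C(1+R)$. By Cauchy--Schwarz, the set $O\cap\{h>-1\}$ contributes at most $C(1+R)$.

Next, by \eqref{hardy} the set $\{-2\ell<h\le-\ell\}$ contributes at most $C(1+R/\ell)$. Let $L=C_2\ln(1/\ve)$. The sum over dyadic $\ell\le L$ is at most $C(\ln L+R)$.

Finally, $\Phi_\ve\le-L/2$ on $\{h\le-L\}$. By Lemma \ref{bdry}, \eqref{bmo} and the John--Nirenberg inequality, this set has measure at most $\ve^2$ if $C_2$ is large. Since $\delta>\sqrt\ve$ on $O$ and $\|\nabla u\|_2^2\le C/\ve$, its contribution is bounded.

Altogether $c\ln(1/\ve)\le C(R+\ln\ln(1/\ve))$, which completes the proof.\qed

\section{Proof of Theorem \ref{th4}}\label{s4}
In the plane $\int_\Omega Ju=\pi D$ for all $u\in H^1_g$. With $w$ as in \eqref{w},
\begin{equation}\label{bog}
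E_\ve(u)-\frac{2\pi D}\ve=\int_\Omega\Big(e_\ve(u)-\frac2\ve Ju\Big),\qquad e_\ve(u)-\frac2\ve Ju=\frac4{\ve^2}|\bar\p w|^2 .
\end{equation}
Let $v\in\mathcal C$ have local phase $\varphi_v$. If $w=(1+\ve b)\,e^{\ve(\Phi_v+i\varphi_v)}$, then the integrand in \eqref{bog} is that of \eqref{Weps}. Taking $b=0$ and using \eqref{Wsup}, we get $W(v)=\int|\xi_v|^2$.

By Theorems \ref{th1}--\ref{th3}, $R$ is bounded and every limit $u_*$ belongs to $\mathcal C$. Along the corresponding subsequence, the zeros of $u_\ve$ approach the vortices of $u_*$.

\subsection{The zeros have positive degree}
\begin{lemma}\label{pos}
For small $\ve$, every minimizer has finitely many zeros, all of positive degree.
\end{lemma}

\begin{proof}
It suffices to argue along a convergent subsequence. Let $x$ be a zero of $u=u_\ve$, and write $H(r)$, $N(r)$ and $E(r)=E_\ve(u;B_r)$ for balls centered at $x$. For a fixed small $r_0$ we have $H(r_0)\ge1/2$. Hence $\ve\le N(r)\le C_0\ve$ for $r\le r_0$, and $x$ is isolated, by Lemma \ref{gap}.

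Put $q=2^{1/(2C_0\ve)}$. By \eqref{alm}, $H(r')\le2H(r)$ whenever $r\le r'\le\min(qr,r_0)$. Since $E\le CH/\ve$ and $\ln q=c/\ve$, each interval $[r,qr]\subset(0,r_0]$ contains a \emph{good} radius $t$, meaning that $t\int_{\p B_t}e_\ve(u)\le CH(t)$.

At a good radius, rescale the domain and the target so that $t=H(t)=1$. On the unit circle $u=e^{\ve a+ib}e^{ik\theta}$, where the degree $k$ and the $H^1$ norms of the real functions $a,b$ are bounded. Extend $a$ and $b$ harmonically. The competitor $e^{\ve a+ib}r^{\ve|k|}e^{ik\theta}$ has energy at most $2\pi|k|/\ve+C$. On the other hand, $2\int_{B_1}Ju=\int_{\p B_1}ju=2\pi k+O(\ve)$. In view of \eqref{CS}, at every good radius
\begin{equation}\label{quant}
\frac{N(t)}\ve=|k|+O(\ve),\qquad Y(t):=\frac{\ve E(t)-2\int_{B_t}Ju}{H(t)}=2\pi(|k|-k)+O(\ve).
\end{equation}

The numerator of $Y$ is nondecreasing in $t$, and $Y(r_0)\le2\ve R(\ve)$ by \eqref{bog}. Suppose that $Y$ takes the value $2$, and let $r_1<r_0$ be the largest radius at which it does. Then $1\le Y\le2$ on $[r_1,\min(qr_1,r_0)]$. This forces $qr_1<r_0$, so the interval contains a good radius, contrary to \eqref{quant}. Hence $Y<2$ on $(0,r_0]$.

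At small good radii, $k$ is the degree of the zero. The bound $Y<2$ gives $k\ge0$, and $N\ge\ve$ gives $k\neq0$.
\end{proof}

Let $\mathcal K$ consist of the maps \eqref{can} with $\delta(a_i)\ge\sigma$ and $\int|\nabla v_0|^2\le1/\sigma$. It is compact by elliptic estimates. We claim that, for some $\sigma>0$ and all small $\ve$, every minimizer can be written as
\begin{equation}\label{repr}
u_\ve=\rho_\ve e^{i\theta_\ve}v_\ve,\qquad v_\ve\in\mathcal K,\quad\theta_\ve=0\text{ on }\p\Omega,
\end{equation}
with $\theta_\ve$ single-valued and smooth away from the zeros.

Again it suffices to consider a sequence $u_\ve\to u_*$. In the formula \eqref{can} for $u_*$, replace the points by the zeros of $u_\ve$, repeated according to degree. Correct the boundary values by a small harmonic phase. This gives $v_\ve\to u_*$ in $\mathcal C$. The map $\bar v_\ve u_\ve/\rho_\ve$ equals $1$ on $\p\Omega$ and has degree zero around each zero, so it has a phase $\theta_\ve$. It tends to $1$ locally uniformly on the connected set $\overline\Omega\setminus\supp T_{u_*}$. Hence $\theta_\ve$ takes the same value on all components of $\p\Omega$, and the claim follows.

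\subsection{The quadratic problem}
Let $v\in\mathcal K$; all bounds below are uniform on $\mathcal K$. Choose $s$, bounded in $C^1(\overline\Omega)$, with $2\bar\p s=\xi_v$. Put $\omega=e^{2\ve(\Phi_v-\operatorname{Re}s)}$ and $c=e^{\ve s}b$. The integral in \eqref{Weps} becomes
\begin{equation}\label{quad}
\int_\Omega\omega\,|e^{\ve s}\xi_v+2\bar\p c|^2 .
\end{equation}
Let $\mathcal A$ be the space of antiholomorphic functions in $L^4(\Omega)$. Solvability of the Dirichlet problem in $W^{1,4}_0$ gives $L^4=\mathcal A\oplus\bar\p W^{1,4}_0$. Let $P$ be the projection onto $\mathcal A$.

Near the vortices, functions in $\mathcal A$ are bounded by a multiple of their norm, and $e^{t|\Phi_v|}$ is integrable for small $t$. So multiplication by $\omega^{-1}$, as an operator from $\mathcal A$ to $L^4$, is a norm convergent power series in $\ve$. At $\ve=0$ it is the inclusion. Hence for small $\ve$ the equation $P(\omega^{-1}\kappa)=P(e^{\ve s}\xi_v)$ has a solution $\kappa_\ve\in\mathcal A$. Equivalently,
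\[
\omega^{-1}\kappa_\ve=e^{\ve s}\xi_v+2\bar\p c_\ve,\qquad c_\ve\in W^{1,4}_0,
\]
and both $\kappa_\ve$ and $c_\ve$ are convergent power series. Since $\xi_v\in\mathcal A$, we have $c_0=0$. Thus $c_\ve=O(\ve)$ in $W^{1,4}_0$ and in $L^\infty$.

As $\bar\kappa_\ve$ is holomorphic, $\int\bar\kappa_\ve\,\bar\p c=0$ for all $c\in W^{1,4/3}_0$. Therefore \eqref{quad} equals
\[
\int_\Omega\omega^{-1}|\kappa_\ve|^2+4\int_\Omega\omega\,|\bar\p(c-c_\ve)|^2 .
\]
So $c_\ve$ is the unique minimizer, even in $W^{1,4/3}_0$, and $W_\ve(v)=\int\omega^{-1}|\kappa_\ve|^2$ is a convergent power series. Taking $c=0$ we also obtain
\begin{equation}\label{two}
W_\ve(v)=\int_\Omega e^{2\ve\Phi_v}|\xi_v|^2+O(\ve^2)=W(v)+2\ve\int_\Omega\Phi_v|\xi_v|^2+O(\ve^2).
\end{equation}

\subsection{End of the proof of Theorem \ref{th4}}
For $v\in\mathcal K$ the function $f=1+\ve e^{-\ve s}c_\ve$ equals $1+O(\ve^2)$ uniformly. By \eqref{bog}, the map
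\begin{equation}\label{test}
|f|\,e^{i(\arg f)/\ve}\,e^{\ve\Phi_v}v\in H^1_g
\end{equation}
has energy $2\pi D/\ve+W_\ve(v)$. So $R(\ve)\le W_\ve(v)$ for all $v\in\mathcal K$.

Conversely, take $v=v_\ve$ from \eqref{repr} and define $b$ by $1+\ve b=\rho_\ve e^{i\ve\theta_\ve}e^{-\ve\Phi_v}$. Away from the zeros,
\[
|b|+|\nabla b|\le C_\ve\,e^{-\ve\Phi_v}\big(1+|\nabla u_\ve|+|\nabla v|+|\nabla\Phi_v|\big).
\]
The right side is in $L^{4/3}$ for small $\ve$, and points are removable, so $b\in W^{1,4/3}_0$. By \eqref{bog}, $R(\ve)\ge W_\ve(v_\ve)$. This proves (i). By uniqueness of $c_\ve$, the minimizer $u_\ve$ is the map \eqref{test} with $v=v_\ve$, which proves (ii).

Finally, along any sequence with $u_\ve\to u_*$ we have $v_\ve\to u_*$ in $\mathcal C$. By \eqref{two},
\[
R(\ve)=W_\ve(v_\ve)\ge\min W+2\ve\int_\Omega\Phi_{u_*}|\xi_{u_*}|^2+o(\ve).
\]
If $v\in\mathcal C$ minimizes $W$, the competitor $e^{\ve\Phi_v}v$ gives $R(\ve)\le\min W+2\ve\int\Phi_v|\xi_v|^2+O(\ve^2)$. Since $u_*$ minimizes $W$, assertion (iii) follows.\qed

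\end{document}
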